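\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zar}{\mathfrak Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\title[Group retracts of Zariski groups]{Every topological group is a group retract of a group carrying its Zariski topology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every Hausdorff topological group $G$ is a group retract of a topological group $M$ whose topology is the Zariski topology of the abstract group $M$. In particular, the topology of $M$ is contained in every Hausdorff group topology on $M$. This strengthens Megrelishvili's solution of Pestov's conjecture, in which $M$ is minimal. The group $G$, together with its topology, can be recovered from the multiplication of $M$ alone. Weight and completeness are preserved, so every Polish group is a group retract of a group with a unique Polish group topology. The proof uses iterated wreath products over metric spaces.
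\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Hausdorff topological group is \emph{minimal} (Stephenson \cite{St}, Do\"\i tchinov \cite{Do}) if its topology is a minimal element of the set of Hausdorff group topologies on the underlying group. It is \emph{a-minimal} \cite{DM} if its topology is the least element of this set. The second condition is much stronger, since it makes the topology an invariant of the abstract group. Even the circle fails it, because the circle has discontinuous automorphisms.

A still stronger condition comes from the work of Markov \cite{Ma}. The solution set of an equation in one variable over a group $M$ is closed in every Hausdorff group topology. The coarsest topology in which all such sets are closed is the \emph{Zariski}, or \emph{verbal}, topology $\Zar_M$ (see \cite{Br,DSh}). We call a Hausdorff topological group a \emph{Zariski group} if its topology equals its Zariski topology. Thus
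$$
\text{Zariski}\ \Longrightarrow\ \text{a-minimal}\ \Longrightarrow\ \text{minimal}.
$$
From now on all topological groups are Hausdorff.

The known Zariski groups are rather special. Gaughan \cite{Ga} proved that the symmetric groups are a-minimal. Banakh, Guran and Protasov \cite{BGP} showed that every permutation group containing the finitary permutations is a Zariski group. Other examples are homeomorphism groups of the interval, the circle and some ordered spaces \cite{MP,CG}, and the countable non-topologizable groups (see \cite{KOO}). Trofimov \cite{Tr} proved that every discrete group is a subgroup of a non-topologizable, that is discrete a-minimal, group. We are not aware of an earlier a-minimal group containing, for instance, a topological copy of $SO(3)$.

Minimal groups, on the other hand, are universal. Uspenskij \cite{U08} embedded every topological group into a complete, topologically simple minimal group. Megrelishvili \cite{Me} proved that every topological group $G$ is a \emph{group retract} of a minimal group $M$. This means that $G$ is a topological subgroup of $M$ and that some continuous homomorphism $M\to G$ is the identity on $G$. In particular $G$ is both a closed subgroup and a quotient of $M$. His theorem confirmed a conjecture of Pestov and answered questions of Arhangel'skii \cite{Arh}. A non-archimedean version appears in \cite{MS}. The groups constructed in \cite{Me} are never a-minimal (Remark \ref{r:abelian}), and it is natural to ask the following.

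\medskip
\noindent\textbf{Question A:} \emph{Is every topological group a closed subgroup, or a quotient, of an a-minimal group?}

\medskip
\noindent\textbf{Question B:} \emph{Which topological groups are group retracts of Zariski groups?}

\medskip
Both are answered by the following result (Theorem \ref{t:main}).

\medskip
\noindent\textbf{Main Theorem:} \emph{Every topological group $G$ is a group retract of a Zariski group $M$.}

\medskip
Only one kind of equation is needed. The sets
$$
\{x\in M:\ [a,xbx^{-1}]\ne e\},\qquad a,b\in M,
$$
form a subbase of the topology. The kernel of the retraction also has a purely algebraic description. Hence the abstract group $M$ determines $G$ as a topological group.

The group $M$ has the same weight as $G$. It is Raikov complete, Weil complete, connected or amenable whenever $G$ is. It follows that every Polish group is a group retract of a group with exactly one Polish group topology (Corollary \ref{c:polish}).

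We also answer Question B within three smaller classes. A countable topological group is a group retract of a countable Zariski group if and only if it is metrizable, and the same holds for finitely generated groups (Theorem \ref{t:fg}). As a consequence, there is a group on four generators whose Zariski topology is a group topology and whose completion contains every Polish group. A locally compact group is a group retract of a locally compact Zariski group if and only if it is totally disconnected (Theorem \ref{t:lc}).

The construction of \cite{Me} also preserves the character and the pseudocharacter. Ours does not; see Remark \ref{r:char}.

The proof has two parts. We first observe that a group of isometries is a Zariski group as soon as every open set supports a nontrivial element of it. The use of commutators to detect supports is classical; see Kallman \cite{Ka}, Rubin \cite{Ru} and \cite{BGP,CG}. The main task is to enlarge an arbitrary isometric action to one with this property. For actions on discrete sets this is done by iterated wreath products acting on rooted trees. For a connected group the ordinary wreath product is useless, because it does not act continuously. We therefore attach to each point $x$ a fibre consisting of functions on a ball around $x$, so that nearby points have nearby fibres. This enlarges the supports of the isometries already present, but by a controlled amount, and we iterate with summable radii. The scheme of iterating a functorial extension which preserves the density is borrowed from Uspenskij's use of Kat\v etov's construction \cite{U90}.

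\section{Preliminaries: Zariski topologies and isometry groups}

We write $w(X)$, $\chi(X)$ and $\dens(X)$ for the weight, character and density of a space $X$, with finite values replaced by $\aleph_0$. The identity of a group is $e$, and $[a,b]=aba^{-1}b^{-1}$.

\begin{defn}
A \emph{word map} on a group $M$ is a map of the form
$$
w(x)=c_0x^{\eps_1}c_1\cdots x^{\eps_n}c_n,\qquad c_i\in M,\ \ \eps_i=\pm1 .
$$
The \emph{Zariski topology} $\Zar_M$ has as a subbase the sets $\{x: w(x)\neq e\}$, where $w$ runs over the word maps.
\end{defn}

The topology $\Zar_M$ is invariant under translations and is contained in every Hausdorff group topology on $M$. So a topological group is a Zariski group if and only if each of its identity neighborhoods contains a Zariski open set containing $e$.

\begin{lem}\label{l:rigid}
Let $M$ be a Zariski group.
\begin{enumerate}
\item $M$ is a-minimal, and hence minimal.
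\item A homomorphism from a topological group onto $M$ is continuous if its kernel is closed. In particular, every abstract isomorphism between Zariski groups is a homeomorphism.
\item If $M$ is Polish, then it admits no other Polish group topology.
\end{enumerate}
\end{lem}
\begin{proof}
(1) was noted above. In (2), the quotient topology on $M$ is a Hausdorff group topology, so it contains $\Zar_M$. Assertion (3) follows from (1) and the open mapping theorem for Polish groups.
\end{proof}

\begin{remark}\label{r:abelian}
Every abelian normal subgroup $A$ of an a-minimal group $M$ is precompact. Indeed, the finest precompact group topology of the abstract group $A$ is Hausdorff and invariant under all automorphisms. It therefore extends to a Hausdorff group topology on $M$ in which $A$ is open, and this topology must contain the given one. Each of the minimal groups in the main theorem of \cite{Me} has a normal subgroup topologically isomorphic to $\R$, the center of a Heisenberg group. So none of them is a-minimal.
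\end{remark}

Let $(X,d)$ be a nonempty metric space. Open balls are denoted by $B(x,r)$. The group $\Iso(X)$ of surjective isometries is a topological group under pointwise convergence, and $w(\Iso(X))\le\dens(X)$. If $X$ is complete, then $\Iso(X)$ is \emph{Raikov complete}, that is, complete in the two-sided uniformity. A group is \emph{Weil complete} if it is complete in the left uniformity. Extending isometries to the completion $\widehat X$ embeds $\Iso(X)$ into $\Iso(\widehat X)$ as a topological group.

We need the following known facts. Proofs of Lemmas \ref{l:teleman} and \ref{l:W}.1 are given in the appendix.

\begin{lem}[Teleman \cite{Te}]\label{l:teleman}
Every topological group $G$ is topologically isomorphic to a group of linear isometries of a Banach space $V\ne\{0\}$ with $\dens(V)\le w(G)$.
\end{lem}

Say that a topological group has \emph{property} (W) if $(x_i^{-1})$ is left Cauchy for every left Cauchy net $(x_i)$. Abelian groups have this property.

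\begin{lem}\label{l:W}
\begin{enumerate}
\item Property \emph{(W)} passes to subgroups, products and topological semidirect products.
\item \cite[Ch. III, \S3.4]{Bo} The Raikov completion of a group with property \emph{(W)} is Weil complete.
\item \cite[Proposition 12.5]{RD} A topological semidirect product of two Raikov complete (Weil complete) groups is Raikov complete (Weil complete).
\end{enumerate}
\end{lem}

If $p:M\to G$ is a group retraction, then $m\mapsto(m\,p(m)^{-1},p(m))$ identifies $M$ with the topological semidirect product of $\ker p$ and $G$.

\section{Locally moving groups of isometries}

The \emph{support} of $g\in\Iso(X)$ is the open set $\supp g=\{x: gx\ne x\}$. We have $\supp(hgh^{-1})=h(\supp g)$, and isometries with disjoint supports commute. For a subgroup $L\le \Iso(X)$ and a set $O\subset X$, put
$$
L_O:=\{g\in L:\ \supp g\subset O\}.
$$
This is a subgroup of $L$ which leaves $O$ invariant.

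\begin{defn}[cf. \cite{Ru}]
A subgroup $L\le\Iso(X)$ is \emph{locally moving} if $L_O\neq\{e\}$ for every nonempty open set $O\subset X$.
\end{defn}

\begin{lem}\label{l:nonab}
If $L$ is locally moving, then $L_O$ is nonabelian for every nonempty open set $O$.
\end{lem}
\begin{proof}
Take $e\ne a\in L_O$ and a nonempty open set $W\subset O$ with $aW\cap W=\emptyset$. If $e\neq b\in L_W$, then $aba^{-1}$ is supported in $aW$, so $aba^{-1}\ne b$.
\end{proof}

\begin{thm}\label{t:criterion}
Every locally moving subgroup $L\le\Iso(X)$ is a Zariski group. The sets
$$
U(a,b):=\{g\in L:\ [a,gbg^{-1}]\ne e\},\qquad a,b\in L,
$$
form a subbase of its topology.
\end{thm}
\begin{proof}
These sets are Zariski open, hence open, and $hU(a,b)=U(hah^{-1},b)$. Given $x\in X$ and $\eps>0$, choose noncommuting $a,b\in L$ supported in $B(x,\eps/2)$. Then $e\in U(a,b)$. If $g\in U(a,b)$, then the supports of $a$ and $gbg^{-1}$ meet. So $B(x,\eps/2)$ meets $B(gx,\eps/2)$, and $d(gx,x)<\eps$. Thus every subbasic identity neighborhood of $L$ contains a set $U(a,b)$ which contains $e$.
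\end{proof}

The next two items will give an algebraic description of the kernel of our retraction.

\begin{defn}\label{d:loc}
An element $a$ of an abstract group $L$ is \emph{local} if there is $b\neq e$ in $L$ such that $a$ commutes with $gbg^{-1}$ for all $g$ in some Zariski neighborhood of $e$. Let $\Loc(L)$ be the Zariski closure of the subgroup generated by the local elements.
\end{defn}

\begin{prop}\label{p:local}
Let $L\le\Iso(X)$ be locally moving. An element $a\in L$ is local if and only if it fixes some nonempty open subset of $X$ pointwise.
\end{prop}
\begin{proof}
By Theorem \ref{t:criterion}, Zariski neighborhoods are the same as neighborhoods. Suppose that $a$ fixes $B(x,2\eps)$ pointwise, and take $b\ne e$ supported in $B(x,\eps)$. Then $a$ commutes with $gbg^{-1}$ whenever $d(gx,x)<\eps$. So $a$ is local.

Conversely, let $b\ne e$, and suppose that $a$ commutes with $gbg^{-1}$ for all $g$ in an identity neighborhood $U$. An isometry supported in a ball of radius $\delta$ moves every point by less than $2\delta$. Hence a small enough ball $W$ around a point moved by $b$ satisfies
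$$
bW\cap W=\emptyset,\qquad L_W\subset U .
$$
We show that $a$ fixes $W$ pointwise.

For $g\in L_W$ put $c_g:=(gbg^{-1})b^{-1}$. This element commutes with $a$. It agrees with $g$ on $W$, with $bg^{-1}b^{-1}$ on $bW$, and with the identity elsewhere. Therefore $a$ preserves the set
$$
\supp c_g=\supp g\cup b(\supp g).
$$
Let $z\in W$. Applying this to nontrivial elements $g$ supported in smaller and smaller balls around $z$, we get $az\in\{z,bz\}$.

Suppose that the open set $O:=W\cap\supp a$ is nonempty. Then $a=b$ on $O$. For $g\in L_O$ and $z\in O$ we obtain
$$
bgz=agz=ac_gz=c_gaz=c_gbz=bg^{-1}z .
$$
So $g=g^{-1}$ for every $g\in L_O$, and $L_O$ is abelian. This contradicts Lemma \ref{l:nonab}.
\end{proof}

\section{Wreath products over metric spaces}\label{s:step}

Fix a nonempty metric space $(X,d)$ and a number $r>0$. For $z\in X$ put
$$
\beta_z(y):=\max\{r-d(z,y),\,0\},\qquad y\in X .
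$$
Let $E$ be the real linear span of the functions $\beta_z$, with the supremum norm. The group $\Iso(X)$ acts on $E$ by $gf:=f\circ g^{-1}$, and $g\beta_z=\beta_{gz}$. Since $\|\beta_z-\beta_{z'}\|\le d(z,z')$, every orbit map $g\mapsto gf$ is norm continuous, and $\dens(E)\le\dens(X)$.

\begin{defn}\label{d:ext}
For $x\in X$ and $f\in E$ define $u_{x,f}:X\times\R\to[0,r]$ by
$$
u_{x,f}(y,t):=\max\{r-d(x,y)-|t-f(y)|,\ 0\},
$$
and write $\langle x,f\rangle:=(x,u_{x,f})\in X\times\ell_\infty(X\times\R)$. The \emph{$r$-extension} of $X$ is the set
$$
X':=\{\langle x,f\rangle:\ x\in X,\ f\in E\}
$$
with the metric
$$
d'(\langle x_1,f_1\rangle,\langle x_2,f_2\rangle):=\max\{d(x_1,x_2),\ \|u_{x_1,f_1}-u_{x_2,f_2}\|\}.
$$
Let $\pi:X'\to X$ be the surjection $\langle x,f\rangle\mapsto x$.
\end{defn}

\begin{lem}\label{l:metric}
\begin{enumerate}
\item $\langle x,f_1\rangle=\langle x,f_2\rangle$ if and only if $f_1=f_2$ on $B(x,r)$.
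\item $d(\pi\xi,\pi\eta)\le d'(\xi,\eta)\le\max\{d(\pi\xi,\pi\eta),r\}$ for all $\xi,\eta\in X'$.
\item $d'(\langle x_1,f_1\rangle,\langle x_2,f_2\rangle)\le d(x_1,x_2)+\|f_1-f_2\|$. In particular $\dens(X')\le\dens(X)$.
\item For $\xi\in X'$ and $y\in X$ there is $\eta\in\pi^{-1}(y)$ with $d'(\xi,\eta)=d(\pi\xi,y)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): If $y\in B(x,r)$, the function $u_{x,f}(y,\cdot)$ attains its maximum only at $f(y)$. If $y\notin B(x,r)$, it is zero.

(2): The functions $u_{x,f}$ take values in $[0,r]$.

(3): This follows from the triangle inequality, since $s\mapsto\max\{s,0\}$ is $1$-Lipschitz.

(4): If $\xi=\langle x,f\rangle$, take $\eta=\langle y,f\rangle$ and apply (2) and (3).
\end{proof}

\begin{prop}\label{p:step}
For $g\in\Iso(X)$ and $h\in E$, the formulas
$$
g'\langle x,f\rangle:=\langle gx,gf\rangle,\qquad T_h\langle x,f\rangle:=\langle x,f+h\rangle
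$$
define isometries of $X'$ with the following properties.
\begin{enumerate}
\item The maps $g\mapsto g'$ and $h\mapsto T_h$ are continuous homomorphisms into $\Iso(X')$.
\item $\pi g'=g\pi$, \ $\pi T_h=\pi$ \ and \ $g'T_h(g')^{-1}=T_{gh}$.
\item If $\xi\in\supp g'$, then $d(\pi\xi,\supp g)<r$.
\item If $h=s\beta_z$ with $s\neq0$, then $T_h\ne e$ and $\pi(\supp T_h)\subset B(z,2r)$.
\end{enumerate}
\end{prop}
\begin{proof}
We have
$$
u_{gx,gf}(y,t)=u_{x,f}(g^{-1}y,t),\qquad u_{x,f+h}(y,t)=u_{x,f}(y,t-h(y)).
$$
Composition with a permutation of $X\times\R$ is an isometry of $\ell_\infty(X\times\R)$. So $g'$ and $T_h$ are well defined and preserve $d'$. The homomorphism identities, which also give surjectivity, and the identities in (2) are immediate. By Lemma \ref{l:metric}.3, for $\xi=\langle x,f\rangle$ we have
$$
d'(g'\xi,\xi)\le d(gx,x)+\|gf-f\|,\qquad d'(T_h\xi,\xi)\le\|h\| .
$$
This proves the continuity in (1).

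(3): If $B(x,r)$ misses $\supp g$, then $gx=x$ and $gf=f$ on $B(x,r)$ for every $f\in E$. By Lemma \ref{l:metric}.1, $g'$ fixes $\pi^{-1}(x)$ pointwise.

(4): By the same lemma, $T_h$ moves $\langle x,f\rangle$ exactly when $h$ does not vanish identically on $B(x,r)$. For $h=s\beta_z$ this says that $B(x,r)$ meets $B(z,r)$. That holds for $x=z$, and it implies $d(x,z)<2r$.
\end{proof}

When distinct points of $X$ are at distance at least $r$, the set $X'$ is just $X\times\R$, and the isometries $T_hg'$ form the restricted permutational wreath product of $\R$ and $\Iso(X)$.

\section{Iterated wreath products}

\begin{thm}\label{t:tower}
Let $X_0$ be a nonempty complete metric space. There exist a complete metric space $Y$, a $1$-Lipschitz surjection $\pi_0:Y\to X_0$, a continuous homomorphism $j_0:\Iso(X_0)\to\Iso(Y)$ and a closed subgroup $K\le\Iso(Y)$ such that:
\begin{enumerate}
\item $\pi_0\circ j_0(g)=g\circ\pi_0$ for $g\in\Iso(X_0)$, and $\pi_0\circ k=\pi_0$ for $k\in K$;
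\item $j_0(\Iso(X_0))$ normalizes $K$;
\item $K$ is locally moving, and its elements of bounded support generate a dense subgroup of $K$;
\item $\dens(Y)\le\dens(X_0)$, and $\pi_0(O)$ has nonempty interior for every nonempty open set $O\subset Y$;
\item $K$ is connected, amenable and Weil complete.
\end{enumerate}
\end{thm}
\begin{proof}
Put $r_n:=2^{-n}$ for $n\geq0$. Let $(X_{n+1},d_{n+1})$ be the $r_n$-extension of $(X_n,d_n)$, and let $E_n$ be the space of functions on $X_n$ used to define it. Let $X_\infty$ be the inverse limit of the sets $X_n$. Its points are written $\xi=(\xi_n)$, and the projections $\pi_n:\xi\mapsto\xi_n$ are onto. By Lemma \ref{l:metric}.2 the sequence $d_n(\xi_n,\eta_n)$ is nondecreasing, and its limit $d_\infty(\xi,\eta)$ is a metric satisfying
\begin{equation}\label{e:sandwich}
d_n(\xi_n,\eta_n)\le d_\infty(\xi,\eta)\le\max\{d_n(\xi_n,\eta_n),\,r_n\}\qquad(n\ge0).
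\end{equation}
Let $Y$ be the completion of $X_\infty$. Extend $\pi_0$ to $Y$ by continuity, and regard $\Iso(X_\infty)$ as a topological subgroup of $\Iso(Y)$.

For $g\in\Iso(X_n)$ put $g^{(n)}:=g$ and $g^{(m+1)}:=(g^{(m)})'$ for $m\ge n$. A point of $X_\infty$ is determined by its coordinates of index at least $n$. So we may define an isometry $j_n(g)$ of $X_\infty$ by
$$
(j_n(g)\xi)_m:=g^{(m)}\xi_m\qquad(m\ge n).
$$
Then $j_n$ is an injective homomorphism, and $j_n(g)=j_{n+1}(g')$. By \eqref{e:sandwich},
$$
d_\infty(j_n(g)\xi,\xi)\le\max\{d_m(g^{(m)}\xi_m,\xi_m),\,r_m\}\qquad (m\geq n).
$$
Each map $g\mapsto g^{(m)}$ is continuous and $r_m\to 0$, so $j_n$ is continuous.

Consider the abelian groups
$$
A_n:=\{j_{n+1}(T_h):\ h\in E_n\}.
$$
Let $K_\infty$ be the subgroup that they generate, and let $K$ be its closure in $\Iso(Y)$. By Proposition \ref{p:step}.2, the elements of $A_n$ do not change the coordinates $\xi_0,\dots,\xi_n$. Also, $A_n$ is normalized by $j_n(\Iso(X_n))$, which contains $j_0(\Iso(X_0))$ and $A_0,\dots,A_{n-1}$. This gives (1) and (2).

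\medskip
\noindent\textbf{Assertion 1:} \emph{If $g\in\Iso(X_n)$ and $j_n(g)$ moves $\xi\in X_\infty$, then $d_n(\xi_n,\supp g)<2r_n$.}

\smallskip
The projections $X_m\to X_n$ are $1$-Lipschitz. By Proposition \ref{p:step}.3 and induction on $m$, the image in $X_n$ of any point of $\supp g^{(m)}$ is at distance at most $r_n+\dots+r_{m-1}<2r_n$ from $\supp g$. It remains to note that $\xi_m\in\supp g^{(m)}$ for some $m\ge n$.

\medskip
\noindent\textbf{Assertion 2:} \emph{Property \emph{(3)} holds.}

\smallskip
Let $\eta\in X_\infty$, $n\ge0$ and $s\ne0$. Put $h:=s\beta_{\eta_n}\in E_n$ and $a:=j_{n+1}(T_h)\in A_n$. By Proposition \ref{p:step}.4, $a\neq e$. Suppose that $a$ moves $\xi\in X_\infty$. By Assertion 1, the distance from $\xi_{n+1}$ to $\supp T_h$ is less than $2r_{n+1}=r_n$. Projecting to $X_n$ and using Proposition \ref{p:step}.4, we get $d_n(\xi_n,\eta_n)<3r_n$. Hence $d_\infty(\xi,\eta)<3r_n$ by \eqref{e:sandwich}.

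Supports are open and $X_\infty$ is dense in $Y$. So the support of $a$ in $Y$ lies in the closed ball of radius $3r_n$ around $\eta$. Every nonempty open subset of $Y$ contains such a ball, so $K$ is locally moving. The elements $a$ of this form have bounded support and generate $K_\infty$.

\medskip
\noindent\textbf{Assertion 3:} \emph{Property \emph{(4)} holds.}

\smallskip
By Lemma \ref{l:metric}.3, each $X_n$ has a dense subset of cardinality at most $\dens(X_0)$. Lift these sets to $X_\infty$. By \eqref{e:sandwich}, the union of the lifts is dense.

Next let $\xi\in X_\infty$ and $y\in X_0$. Repeated use of Lemma \ref{l:metric}.4 gives $\eta\in X_\infty$ with $\eta_0=y$ and $d_\infty(\xi,\eta)=d_0(\xi_0,y)$. So $\pi_0(B(\xi,\eps))\supset B(\xi_0,\eps)$ for all $\eps>0$, and every nonempty open subset of $Y$ contains a ball $B(\xi,\eps)$ of this kind.

\medskip
\noindent\textbf{Assertion 4:} \emph{Property \emph{(5)} holds.}

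\smallskip
Each $A_n$ is a continuous image of the normed space $E_n$. So $K_\infty$ and $K$ are connected. The group $K_\infty$ is the increasing union of the solvable groups $A_nA_{n-1}\cdots A_0$. Hence it is amenable, and so is its closure $K$.

Every $k\in K_\infty$ induces an isometry $q_n(k)$ of $X_n$ with $\pi_n\circ k=q_n(k)\circ\pi_n$. Indeed, the generator $j_{m+1}(T_h)$ induces the identity if $n\le m$, and $T_h^{(n)}$ if $n>m$. Put $L_n:=q_n(K_\infty)\le\Iso(X_n)$. By \eqref{e:sandwich}, the homomorphisms $q_n$ embed $K_\infty$ topologically into $\prod_nL_n$. We have $L_0=\{e\}$ and
$$
L_{n+1}=\{T_hg':\ h\in E_n,\ g\in L_n\}.
$$
The homomorphism $T_hg'\mapsto g$ is continuous, because it is induced by the continuous surjection $X_{n+1}\to X_n$. It has the continuous section $g\mapsto g'$ and an abelian kernel. By Lemma \ref{l:W}.1 and induction, every $L_n$ has property (W), and hence so does $K_\infty$. Since $\Iso(Y)$ is Raikov complete, $K$ is the Raikov completion of $K_\infty$. By Lemma \ref{l:W}.2 it is Weil complete.
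\end{proof}

\section{Proof of the main theorem and some consequences}

\begin{thm}\label{t:main}
Every topological group $G$ is the image of a group retraction $p:M\to G$, where $M$ is a Zariski group. Moreover, $M$ can be chosen so that:
\begin{itemize}
\item[(a)] the sets $\{x:[a,xbx^{-1}]\ne e\}$, where $a,b\in M$, form a subbase of its topology;
\item[(b)] $\ker p$ is a connected, amenable, Weil complete Zariski group;
\item[(c)] $\ker p=\Loc(M)$, so that $G$ is topologically isomorphic to $(M,\Zar_M)/\Loc(M)$;
\item[(d)] $w(M)=w(G)$;
\item[(e)] if $G$ is Raikov complete, Weil complete, Polish, connected or amenable, then so is $M$.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma \ref{l:teleman} we may regard $G$ as a group of linear isometries of a Banach space $V\ne\{0\}$ with $\dens(V)\le w(G)$. Apply Theorem \ref{t:tower} to $X_0:=V$ and put
$$
M:=K\cdot j_0(G)\le\Iso(Y).
$$
This is a subgroup, since $j_0(G)$ normalizes $K$. If $m=k\,j_0(g)$, then $\pi_0\circ m=g\circ\pi_0$. As $\pi_0$ is onto, $m$ determines $g$, and $p(m):=g$ is a homomorphism with kernel $K$. It is continuous because $p(m)(\pi_0y)=\pi_0(my)$ for all $y\in Y$. The map $j_0$ is a continuous section of $p$. So $j_0$ identifies $G$ with a topological subgroup of $M$, and $p$ is a group retraction.

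Both $K$ and $M$ are locally moving. By Theorem \ref{t:criterion} they are Zariski groups, and (a) holds. The rest of (b) is Theorem \ref{t:tower}.5.

(c): Let $m\in M$ be local. By Proposition \ref{p:local}, it fixes a nonempty open set $O\subset Y$ pointwise. Then the linear map $p(m)$ fixes $\pi_0(O)$ pointwise. This set has nonempty interior in $V$, so $p(m)=e$. Since $K$ is closed, $\Loc(M)\subset K$.

Conversely, $Y$ is unbounded because $V$ is. So every element of bounded support is local, by Proposition \ref{p:local}. Theorem \ref{t:tower}.3 now gives $K\subset\Loc(M)$.

(d): We have $w(G)\le w(M)\le\dens(Y)\le\dens(V)\le w(G)$.

(e): The group $M$ is a topological semidirect product of $K$ and $G$. Completeness follows from (b) and Lemma \ref{l:W}.3. A group is Polish exactly when it is second countable and Raikov complete. Connectedness and amenability are preserved by extensions.
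\end{proof}

By (c), if the groups $M$ constructed for $G_1$ and $G_2$ are abstractly isomorphic, then $G_1$ and $G_2$ are topologically isomorphic. Together with Lemma \ref{l:rigid}, the theorem answers Question A, and it gives the following.

\begin{cor}\label{c:polish}
Every Polish group is a group retract of a Polish group which admits only one Polish group topology and all of whose automorphisms are continuous.
\end{cor}

Next we consider countable groups. ``Finitely generated'' is meant in the algebraic sense.

\begin{thm}\label{t:fg}
Let $G$ be a countable topological group.
\begin{enumerate}
\item $G$ is a group retract of a countable Zariski group if and only if it is metrizable.
\item If $G$ is metrizable and generated by $n$ elements, then it is a group retract of a Zariski group generated by $n+2$ elements.
\end{enumerate}
\end{thm}
\begin{proof}
(1): A countable group has only countably many word maps. So a countable Zariski group is second countable, and its subgroups are metrizable.

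Conversely, let $G$ be metrizable. We keep the notation of the proof of Theorem \ref{t:main}. The space $Y$ is now separable. By Lemma \ref{l:nonab} there is a sequence $k_1,k_2,\dots$ in $K$ such that every nonempty open subset of $Y$ contains the supports of two noncommuting terms. The subgroup generated by $j_0(G)$ and this sequence is countable and locally moving, and $p$ retracts it onto $G$.

(2): We use a device of B.~H.~Neumann and H.~Neumann \cite{NN}. Metrize $Y\times\Z$ by truncating the metric at $1$ on each sheet $Y\times\{l\}$, and by placing points of different sheets at distance $1$. Let $G$ act on every sheet through $j_0$. Let $s(y,l):=(y,l+1)$. Let $f$ act as $k_i$ on the sheet $2^i$ for each $i\ge1$, and trivially on the other sheets. Let $L\le\Iso(Y\times\Z)$ be generated by $G$, $s$ and $f$.

The isometry $f_i:=s^{-2^i}fs^{2^i}$ acts as $k_i$ on the sheet $0$, and it is trivial off the sheets $2^m-2^i$, $m\ge1$. If $i\ne j$, then the equality $2^m-2^i=2^{m'}-2^j$ forces $m=i$ and $m'=j$. Hence $[f_i,f_j]$ acts as $[k_i,k_j]$ on the sheet $0$ and trivially elsewhere. Conjugating by powers of $s$, we see that $L$ is locally moving. So $L$ is a Zariski group.

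The continuous surjection $\varphi(y,l):=\pi_0(y)$ onto $V$ satisfies $\varphi\circ s=\varphi\circ f=\varphi$, and $\varphi\circ g=g\circ\varphi$ for $g\in G$. As in Theorem \ref{t:main}, it induces a group retraction $L\to G$.
\end{proof}

\begin{cor}
There is a group $L$ on four generators such that $\Zar_L$ is a Hausdorff group topology and every Polish group is a closed subgroup of the Raikov completion of $(L,\Zar_L)$.
\end{cor}
\begin{proof}
The isometry group of the Urysohn space contains every Polish group as a closed subgroup \cite{U90}, and it has a dense subgroup $G$ on two generators \cite{So}. Apply Theorem \ref{t:fg}.2 to $G$. The completion of $L$ contains the completion of $G$.
\end{proof}

For locally compact groups there is an obstruction, and it is the only one.

\begin{thm}\label{t:lc}
For a locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is totally disconnected;
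\item $G$ is a group retract of a locally compact Zariski group;
\item $G$ is a closed subgroup or a quotient of a locally compact Zariski group.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Longrightarrow$ (2): We use a semidirect product of the kind considered by Dierolf and Schwanengel \cite{DS}. By van Dantzig's theorem, the compact open subgroups $U$ form a base at the identity of $G$. Let $\Omega$ be the disjoint union of the coset spaces $G/U$, and let $S$ be the symmetric group on three letters. The group $M:=S^\Omega\rtimes G$ is locally compact, and the sets
$$
N_\omega:=\{(f,g):\ g\omega=\omega,\ f(\omega)=e\},\qquad\omega\in\Omega,
$$
form a subbase at its identity.

Let $S_\omega$ be the copy of $S$ at the coordinate $\omega$, and choose noncommuting $a,b\in S_\omega$. Consider the finite system
$$
[a,xbx^{-1}]\ne e,\qquad xcx^{-1}\neq c'\quad(c,c'\in S_\omega,\ c\ne c').
$$
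It is satisfied by $x=e$. Let $x=(f,g)$ be any solution. Since $xS_\omega x^{-1}=S_{g\omega}$, the first condition gives $g\omega=\omega$. The others then say that $f(\omega)$ is central in $S$, so $f(\omega)=e$. Thus $N_\omega$ is a Zariski neighborhood of $e$.

(2) $\Longrightarrow$ (3) is clear.

(3) $\Longrightarrow$ (1): Among locally compact groups, total disconnectedness passes to closed subgroups and quotients. So it suffices to show that a locally compact Zariski group $M$ is totally disconnected. Suppose that its identity component $C$ is nontrivial. By the structure theory of locally compact groups \cite{MZ}, the continuous homomorphisms from $C$ to Lie groups separate points, and there is a nontrivial continuous homomorphism $\gamma:\R\to C$.

Let $w$ be a word map with $c:=w(e)\ne e$. We can write
$$
w(x)=(b_1x^{\eps_1}b_1^{-1})\cdots(b_nx^{\eps_n}b_n^{-1})\,c .
$$
Since $C$ is normal, $w(\gamma(t))\in Cc$ for all $t$. If $c\notin C$, then $w(\gamma(t))$ is never $e$. If $c\in C$, choose a continuous homomorphism $q$ from $C$ to a Lie group with $q(c)\neq e$. The curve $t\mapsto q(w(\gamma(t)))$ is a product of one-parameter subgroups and a constant. So it is real analytic, and it differs from $e$ at $t=0$. In both cases $\{t: w(\gamma(t))=e\}$ is closed and discrete in $\R$.

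It follows that every Zariski neighborhood of $e$ contains $\gamma(t)$ for a dense set of $t$. Hence every closed identity neighborhood of $M$ contains $\gamma(\R)$. Then $\gamma$ is trivial, a contradiction.
\end{proof}

\begin{remark}\label{r:char}
If $G$ has uncountable weight, then the group $M$ of Theorem \ref{t:main} has uncountable pseudocharacter, even when $G$ is metrizable. Indeed, $Y$ is then not separable. The intersection of countably many identity neighborhoods of $M$ contains the pointwise stabilizer of a countable subset of $Y$. This subset is not dense, so its stabilizer is nontrivial. In this respect Theorem \ref{t:main} gives less than \cite{Me}.
\end{remark}

We do not know the answer to the following.

\begin{question}
Is every metrizable group a group retract of a metrizable Zariski group? Is every topological group a subgroup of a topologically simple Zariski group?
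\end{question}

\section{Appendix}

We supply the two standard arguments postponed in Section 2.

\begin{proof}[Proof of Lemma \ref{l:teleman}]
Choose a family $P$ of at most $\chi(G)$ bounded continuous left invariant pseudometrics which generates the topology of $G$. Let $G$ act on $\ell_\infty(G)$ by $(gf)(x):=f(g^{-1}x)$, and put $f_\rho:=\rho(e,\cdot)$ for $\rho\in P$. Then $gf_\rho=\rho(g,\cdot)$, so
$$
\|gf_\rho-hf_\rho\|=\rho(g,h)\qquad(g,h\in G).
$$
Let $V$ be the closed linear span of the constants and of all the functions $gf_\rho$. The displayed identity shows that these generators have continuous orbit maps. Since $G$ acts by linear isometries, every vector of $V$ has a continuous orbit map. The same identity shows that $G\to\Iso(V)$ is a topological embedding, and that $\dens(V)\le\chi(G)\cdot\dens(G)\le w(G)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:W}.1]
The cases of subgroups and products are clear. Let $p:M\to H$ be a group retraction such that $H$ and $\ker p$ have property (W). We use the fact that the termwise product of two left Cauchy nets is left Cauchy \cite[Ch. III, \S3.4]{Bo}.

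Let $(x_i)$ be left Cauchy in $M$. Then $h_i:=p(x_i)$ is left Cauchy, and hence so is $h_i^{-1}$. Therefore $k_i:=x_ih_i^{-1}$ is a left Cauchy net in $\ker p$, and so is $k_i^{-1}$. Thus $x_i^{-1}=h_i^{-1}k_i^{-1}$ is left Cauchy.
\end{proof}

\end{document}
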